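# A short proof of compact support for super-Brownian motion with irregular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mytnik and Weinberger proved that the solution of $\partial_tX=\frac12X''+b\mathbf 1_{\{X>0\}}+\sqrt X\,\dot W$ remains compactly supported if it starts so. We give a direct proof by applying Itô's formula to two explicit test functions. The proof needs no decomposition of the solution, no uniqueness theorem and no theory of semilinear equations. It applies to every predictable drift between $0$ and $b\mathbf 1_{\{X>0\}}$, and it also shows that the support spreads at most linearly in time.

## 1. The result

Fix $b>0$ and a nonnegative, continuous, compactly supported function $f$ on $\mathbb R$. Consider

$$
\partial_tX_t(x)=\tfrac12X_t''(x)+h_t(x)+\sqrt{X_t(x)}\,\dot W(t,x),\qquad X_0=f, \tag{1}
$$

where $\dot W$ is space-time white noise and $h$ is a predictable random field with

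$$
0\le h_t(x)\le b\,\mathbf 1_{\{X_t(x)>0\}}. \tag{2}
$$

The main case is $h=b\mathbf 1_{\{X>0\}}$.

As in [MW2], a *solution* is a continuous adapted $C^+_{tem}$-valued process, on some filtered probability space, such that for each $t>0$ and $x$, almost surely,

$$
X_t(x)=P_tf(x)+\int_0^tP_{t-s}h_s(x)\,ds+\int_0^t\!\!\int p_{t-s}(x-y)\sqrt{X_s(y)}\,W(ds\,dy).
$$

Here $p_t$ and $P_t$ are the Brownian transition density and semigroup. Continuity in $C^+_{tem}$ means that $X$ is nonnegative and jointly continuous, with $\sup_{t\le T,\,x}e^{-a|x|}X_t(x)<\infty$ for all $a,T>0$.

Write $\langle u,v\rangle=\int uv\,dx$ and

$$
R_T=\sup\{|x|: X_t(x)>0\text{ for some }t\le T\},\qquad \sup\emptyset=0.
$$

**Theorem.** *There is a universal constant $\kappa$ such that every solution of (1)–(2) satisfies*

$$
\mathbb P(R_T>R_0+r)\le 256\,\langle f,1\rangle\,e^{16\lambda^2T}\frac{\lambda^2}{\sinh^2(\lambda r)} \tag{3}
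$$

*for all $T,r>0$ and $\lambda\ge\kappa b$. In particular,*

$$
\mathbb P\big(X_t\in C_c^+(\mathbb R)\text{ for all }t\ge0\big)=1.
$$

### Previous results

For $h=0$, compact support is due to Iscoe [I], and quantitative estimates are due to Dawson, Iscoe and Perkins [DIP]. Other noise coefficients were treated by Shiga [S], Mueller and Perkins [MP], and Krylov [K]. Some drifts can be removed by the Dawson–Girsanov theorem, as in [MT], but that theorem does not cover $b\mathbf 1_{\{X>0\}}$.

For this drift, Mytnik and Weinberger [MW1] proved weak existence and uniqueness. They also showed that $\{X_t>0\}$ has finite Lebesgue measure for small $t$, and conjectured compact support. They proved the conjecture in [MW2, Theorem 2.4], together with a bound on $\mathbb ER_T$.

To my knowledge, theirs is the only previous proof. It constructs an infinite sequence of super-Brownian motions with random immigration. It bounds their positivity sets using the very singular solution of the log-Laplace equation, and their ranges using boundary blow-up solutions. It then sums these bounds, proves convergence and tightness of the partial sums, and identifies the limit with $X$ through the uniqueness theorem of [MW1].

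### What is new

The proof below works directly on an arbitrary solution. After writing the equation in weak form, it uses only Itô's formula, Gronwall's lemma and elementary integration. No result of [MW1] or [MW2] is used.

The new ingredient is Lemma 2. Against a weight that varies on a sufficiently small length scale $\delta(x)$, and up to any bounded stopping time, the drift contributes in expectation no more than the initial mass plus the *linear* drift $\delta^{-2}X$. This is the same order as the Laplacian, so a barrier of Iscoe's type absorbs both.

The theorem contains [MW2, Theorem 2.4]. It also covers every drift satisfying (2), with no uniqueness or comparison hypothesis. Section 5 deduces Gaussian tails and a linear speed bound for $R_T$, which are not in [MW2].

## 2. Itô's formula

Call $\phi$ a *test function* on $[0,t_0]$ if it is nonnegative and $C^{1,2}$, and if $\phi,\partial_s\phi,\phi',\phi''$ are $O(e^{-a|x|})$ for some $a>0$, uniformly in $s$. Put $L=\partial_s+\frac12\partial_x^2$ and $Y_t=\langle X_t,\phi_t\rangle$. The weak form of (1) is

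$$
Y_t=\langle f,\phi_0\rangle+\int_0^t\big(\langle X_s,L\phi_s\rangle+\langle h_s,\phi_s\rangle\big)ds+M_t,
\qquad [M]_t=\int_0^t\langle X_s,\phi_s^2\rangle\,ds,
$$

where $M$ is a continuous local martingale.

For completeness, we recall the standard derivation. Insert the mild formula into $Y_t-\int_0^t\langle X_s,L\phi_s\rangle ds$, exchange the integrals, and use $P_{t-r}\phi_t-\int_r^tP_{s-r}L\phi_s\,ds=\phi_r$. To justify the exchange, stop the stochastic integrals when $\sup_xe^{-a|x|/2}X_s(x)$ reaches $n$. Their second moments are then $O(e^{a|x|/2})$, which is integrable against $e^{-a|x|}dx$. This is the hypothesis of the stochastic Fubini theorem [W, Theorem 2.6]. Finally let $n\to\infty$.

Now apply Itô's formula to $1-e^{-Y}$. The term $\int e^{-Y}dM$ is a true martingale, because

$$
e^{-2Y_s}\langle X_s,\phi_s^2\rangle\le\|\phi\|_\infty Y_se^{-2Y_s}\le\|\phi\|_\infty .
$$

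Using (2) and $1-e^{-Y_0}\le Y_0$, we obtain, for every stopping time $\tau\le t_0$,

$$
\mathbb E\big[1-e^{-Y_\tau}\big]\le\langle f,\phi_0\rangle+\mathbb E\int_0^\tau\Big(b\langle\mathbf 1_{\{X_s>0\}},\phi_s\rangle+e^{-Y_s}\big\langle X_s,L\phi_s-\tfrac12\phi_s^2\big\rangle\Big)ds. \tag{4}
$$

This is the only consequence of the equation that we use.

## 3. The drift is controlled by the mass

Fix a bounded stopping time $\tau$ and put

$$
q(x)=\mathbb E\int_0^\tau\mathbf 1_{\{X_s(x)>0\}}\,ds,\qquad m(x)=\mathbb E\int_0^\tau X_s(x)\,ds.
$$

The function $q$ is bounded. We allow $m$ to take the value $+\infty$.

**Lemma 1.** *There is a universal constant $C$ such that, for all $y\in\mathbb R$ and $\delta>0$,*

$$
q(y)\le C\int\log^+\!\Big(\frac{\delta}{|x-y|}\Big)\,\big(f+bq+\delta^{-2}m\big)(x)\,dx.
$$

*Proof.* We test with a truncation of $8/(t+(x-y)^2)$. Fix, once and for all, a smooth $g\ge0$ on $(0,\infty)$ with $g(z)=8/z$ for $z\le\frac12$ and $g(z)=0$ for $z\ge1$. For $t>0$ set

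$$
z=\frac{t+(x-y)^2}{\delta^2},\qquad u_t(x)=\delta^{-2}g(z),\qquad w_t(x)=\delta^{-2}z^{-1}\mathbf 1_{\{z<1\}}.
$$

The terms containing $g'$ cancel in $-\partial_tu+\frac12u''$, so

$$
-\partial_tu+\tfrac12u''-\tfrac12u^2
=\frac{2(x-y)^2}{\delta^6}g''(z)-\frac{g(z)^2}{2\delta^4}
\le\delta^{-4}\Big(2z|g''(z)|-\tfrac12g(z)^2\Big).
$$

The last bracket vanishes for $z\le\frac12$ and for $z\ge1$, and is bounded in between. Hence, for a universal $C_0$,

$$
u\le C_0w,\qquad -\partial_tu+\tfrac12u''-\tfrac12u^2\le C_0\delta^{-2}w. \tag{5}
$$

Fix $t,\eta>0$. Apply (4) on $[0,t]$ with $\phi_s=u_{t-s+\eta}$ and the stopping time $t\wedge\tau$. Bound the right side using (5) and $w_{t-s+\eta}\le w_{t-s}$.

On the event $\{t\le\tau,\ X_t(y)>0\}$ we have $Y_{t\wedge\tau}=\langle X_t,u_\eta\rangle\to\infty$ as $\eta\downarrow0$, since $X_t$ is continuous and $(x-y)^{-2}$ is not integrable at $y$. Fatou's lemma therefore gives

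$$
\mathbb P\big(t\le\tau,\ X_t(y)>0\big)\le C_0\langle f,w_t\rangle+C_0\,\mathbb E\int_0^{t\wedge\tau}\big\langle b\mathbf 1_{\{X_s>0\}}+\delta^{-2}X_s,\;w_{t-s}\big\rangle\,ds.
$$

Integrate over $t>0$. The left side becomes $q(y)$. Since $\int_0^\infty w_t(x)\,dt=2\log^+(\delta/|x-y|)$, Tonelli's theorem gives the claim with $C=2C_0$. ∎

Set $\kappa=16e^2C$. We now let the scale $\delta$ depend on the position.

**Lemma 2.** *Let $v$ and $\delta$ be positive $C^1$ functions on $\mathbb R$, with $v$ integrable and*

$$
\delta\le\frac1{2\kappa b},\qquad|\delta'|\le\frac12,\qquad|v'|\le\frac v\delta.
$$

*Then*

$$
b\langle q,v\rangle\le\langle f,v\rangle+\langle m,\delta^{-2}v\rangle.
$$

*Proof.* If $|x-y|<\delta(y)$, then $\delta\ge\delta(y)/2$ between $x$ and $y$. Consequently $\delta(y)\le2\delta(x)$ and, integrating $(\log v)'$, also $v(y)\le e^2v(x)$. Lemma 1 at scale $\delta(y)$ thus gives

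$$
v(y)q(y)\le4e^2C\int\log^+\!\Big(\frac{2\delta(x)}{|x-y|}\Big)\,\big(f+bq+\delta^{-2}m\big)(x)\,v(x)\,dx.
$$

The integral of the logarithm over $y$ is $4\delta(x)$. Hence

$$
b\langle q,v\rangle\le\big\langle f+bq+\delta^{-2}m,\;\kappa b\,\delta v\big\rangle\le\tfrac12\big\langle f+bq+\delta^{-2}m,\;v\big\rangle.
$$

Since $\langle q,v\rangle<\infty$, we may move the term $\frac b2\langle q,v\rangle$ to the left. ∎

## 4. Proof of the theorem

Fix $T,r>0$ and $\lambda\ge\kappa b$. Let $K=[k_1,k_2]$, with $k_1<k_2$, be an interval at distance at least $r$ from $[-R_0,R_0]$.

**The barrier.** For $\varepsilon>0$, smooth the distance to $K$ by setting

$$
\rho(x)=\tfrac12\Big(\sqrt{(x-k_1)^2+\varepsilon^2}+\sqrt{(x-k_2)^2+\varepsilon^2}-(k_2-k_1)\Big).
$$

Then $\inf\rho>0$, $|\rho'|\le1$ and $0\le\rho''\le1/\varepsilon$. Also $\rho\downarrow\operatorname{dist}(\cdot,K)$ as $\varepsilon\downarrow0$. Define

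$$
v=\frac{32\lambda^2}{\sinh^2(\lambda\rho)},\qquad\delta=\frac{\tanh(\lambda\rho)}{2\lambda}.
$$

We have $\delta\le1/(2\lambda)$, $|\delta'|\le\frac12$ and $v'=-\rho'v/\delta$. Differentiating again, and using $\coth^2=1+\sinh^{-2}$, we get

$$
v''=\big(\rho'^2+\rho'\delta'-\rho''\delta\big)\,\delta^{-2}v\le2\delta^{-2}v,
\qquad \delta^{-2}v=4\lambda^2v+\tfrac18v^2. \tag{6}
$$

For fixed $\varepsilon$, the functions $v$ and $1/\delta$ are bounded and $v$ decays exponentially. So $v$ is a test function, and the pair $(v,\delta)$ satisfies the hypotheses of Lemma 2.

**The estimate.** Put

$$
Y_s=\langle X_s,v\rangle,\qquad\sigma=\inf\{s\ge0:Y_s\ge\log2\},\qquad F(t)=\mathbb E\big[1-e^{-Y_{t\wedge\sigma}}\big].
$$

Define $q$ and $m$ using $\tau=t\wedge\sigma$. For $s<\sigma$ we have $\frac12\le e^{-Y_s}\le1$ and $Y_s\le2(1-e^{-Y_s})$. In particular,

$$
\langle m,v\rangle=\mathbb E\int_0^{t\wedge\sigma}Y_s\,ds\le2\int_0^tF(s)\,ds<\infty,
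$$

so every term in the next display is finite. By (4), (6) and Lemma 2,

$$
\begin{aligned}
F(t)&\le\langle f,v\rangle+b\langle q,v\rangle+\big\langle m,\;\delta^{-2}v-\tfrac14v^2\big\rangle\\
&\le2\langle f,v\rangle+\big\langle m,\;2\delta^{-2}v-\tfrac14v^2\big\rangle\\
&=2\langle f,v\rangle+8\lambda^2\langle m,v\rangle\\
&\le2\langle f,v\rangle+16\lambda^2\int_0^tF(s)\,ds.
\end{aligned}
$$

Gronwall's lemma gives $F(T)\le2\langle f,v\rangle e^{16\lambda^2T}$. Since $\rho\ge r$ on the support of $f$,

$$
\mathbb P(\sigma\le T)\le2F(T)\le128\,\langle f,1\rangle\,e^{16\lambda^2T}\frac{\lambda^2}{\sinh^2(\lambda r)}. \tag{7}
$$

**Conclusion.** As $\varepsilon\downarrow0$, we have $v\uparrow\infty$ on $K$. If $X_t(x)>0$ for some $t\le T$ and $x\in K$, then $\int_KX_t>0$ by continuity. Thus $Y_t\to\infty$, and $\sigma\le T$ for all small $\varepsilon$. By Fatou's lemma, the right side of (7) bounds the probability that $X$ is positive somewhere on $[0,T]\times K$.

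Take $K=\pm[R_0+r,\,R_0+r+n]$, let $n\to\infty$, and add the two bounds. This proves (3). Letting $r\to\infty$ shows that, almost surely, $R_T<\infty$ for every integer $T$. On that event, $X_t$ has compact support for every $t\ge0$. ∎

## 5. Consequences

**Corollary.** *Every solution of (1)–(2) has the following properties.*

1. *For all $T>0$,*
$$\mathbb ER_T\le R_0+32\,e^{8\kappa^2b^2T}\sqrt{\langle f,1\rangle}.$$
2. *For $T>0$ and $r\ge16\kappa bT$,*
$$\mathbb P(R_T>R_0+r)\le256\,\langle f,1\rangle\Big(\frac1r+\frac r{8T}\Big)^2e^{-r^2/(16T)}.$$
3. *Almost surely, $\limsup_{T\to\infty}R_T/T\le8\kappa b$.*

*Proof.* For part 1, take $\lambda=\kappa b$ in (3). Use $\sinh z\ge z$ and $\int_0^\infty\min(1,B/r^2)\,dr=2\sqrt B$.

For the other parts, note that $e^{2\lambda r}\ge1+2\lambda r$ implies

$$
\frac{\lambda}{\sinh(\lambda r)}\le\Big(\frac1r+2\lambda\Big)e^{-\lambda r}.
$$

Taking $\lambda=r/(16T)$ gives part 2. For part 3, take $\lambda=\kappa b$, $T=n$ and $r=cn$ with $c>8\kappa b$. The bounds (3) are then summable in $n$. Apply the Borel–Cantelli lemma and the monotonicity of $R_T$. ∎

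Part 1 implies the radius estimate [MW2, Proposition 2.3]. The series representation and the extinction theorem of [MW2] are separate results, which we neither use nor reprove.

## Sources of the ideas

Testing $e^{-\langle X,v\rangle}$ with a function $v$ that blows up like an inverse squared distance is Iscoe's idea [I]. The bound $\mathrm{const}/(t+x^2)$ is classical for the heat equation with quadratic absorption; see [BF].

Lemma 1 rests on the fact that a point singularity has mass of order $t^{-1/2}$ at time $t$, which is integrable in $t$. This mechanism is used in [MW1, MW2] and, for Wright–Fisher noise, in [BMS]. Lemma 1 is a local counterpart of the recursion between layers in [MW2, Section 5]. Proving it for the solution itself, at every scale and up to a stopping time, is what makes the layers unnecessary.
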